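\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-qtree}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\mk}[1]{\langle #1\rangle}
\newcommand{\dl}{\,\$\,}

\title{A Short Proof of the Clique-Based Lower Bound for \\ Parsing Tree-Adjoining Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tree-adjoining grammars extend context-free grammars and are a standard model of
natural language syntax. Whether a fixed such grammar generates a given string of
length $N$ can be decided in time $O(N^6)$ by dynamic programming, and in time
$O(N^{2\omega})$ by fast matrix multiplication.

Bringmann and Wellnitz (CPM'17) showed that improving either exponent would give
faster algorithms for detecting cliques. Their reduction from $6k$-Clique uses a
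hierarchy of string gadgets and a grammar assembled from subroutines.

We give a short, self-contained proof of their theorem. The string is a single list
of the $k$-cliques of the graph, each described by one ternary digit per vertex.
The grammar has six kinds of auxiliary trees, and its language can be read off from
one derivation. The new reduction also saves a logarithmic factor in the length of
the string.
\end{abstract}

\section{Introduction}

Tree-adjoining grammars (TAGs), due to Joshi, Levy, and Takahashi~\cite{JLT75},
build a sentence by repeatedly splicing trees into one another. They can express
dependencies in natural language that are beyond context-free grammars, and yet they
can be parsed in polynomial time.

This paper concerns the \emph{recognition} problem for a fixed TAG $\Gamma$: does
$\Gamma$ generate a given string of length $N$? Dynamic programming answers this in
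time $O(N^6)$~\cite{VSJ85}. Rajasekaran and Yooseph~\cite{RY98} achieved
$O(N^{2\omega})$, where $\omega$ denotes the exponent of matrix multiplication. An
early hardness result of Satta~\cite{S94} relates TAG parsing to Boolean matrix
multiplication, but it needs a grammar that grows with the input and a parser that
reports on substrings.

\paragraph*{Context-free grammars}
For context-free grammars, the counterparts of the last two results are Valiant's
$O(N^\omega)$ parser~\cite{V75} and Lee's reduction~\cite{L02}. Abboud, Backurs, and
Vassilevska Williams~\cite{ABV18} obtained a tight conditional lower bound for a
\emph{fixed} grammar by reducing from clique detection instead. On $n$-vertex graphs,
$3k$-Clique can be solved in time $O(n^{\omega k})$~\cite{NP85}, and in time
$O(n^{3k})$ by exhaustive search. The \emph{$k$-Clique hypothesis} asserts that the
first exponent is optimal, and that the second is optimal for \emph{combinatorial}
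algorithms (informally, those that do not rely on fast matrix multiplication).

Bringmann and Wellnitz~\cite{BW17} carried this approach over to TAGs. They
constructed a fixed TAG for which a recognizer with running time $T(N)$ yields a
$6k$-Clique algorithm with running time $O(T(n^{k+1}\log n))$.

\paragraph*{Our contribution}
We give a simpler proof of the theorem of Bringmann and Wellnitz, in a slightly
sharper form. As usual, time bounds $T$ are non-decreasing and at least linear.

\begin{thm}\label{thm:main}
There is a tree-adjoining grammar $\Gamma$, with $5$ terminals and $49$ trees, that
has the following property for every fixed $k\ge1$. Any algorithm recognizing the
strings of $\Gamma$ in time $T(N)$ yields, by a combinatorial reduction, an algorithm
for $6k$-Clique on $n$-vertex graphs that runs in time $O(T(9n^{k+1}))$, and in
particular in time $O(T(n^{k+1}\log n))$.
\end{thm}

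For $c\in\{2\omega,6\}$ and $k\ge 12/\varepsilon$ we have
$(c-\varepsilon)(k+1)\le(c-\varepsilon/2)k$. So, as in~\cite{BW17}, the $k$-Clique
hypothesis rules out recognition in time $O(N^{2\omega-\varepsilon})$, and
combinatorial recognition in time $O(N^{6-\varepsilon})$, for every $\varepsilon>0$.

\paragraph*{Techniques}
We keep the outline of the earlier reductions. Listing all $k$-cliques, cutting the
description of each into two halves, and nesting three tests on these halves is the
scheme of~\cite{ABV18}. Covering the pairs among six $k$-cliques by three tests on
four cliques each, and the way these tests are placed in a TAG, are
from~\cite{BW17}. The simplification comes from two changes.

The first is the test itself. In~\cite{BW17}, the binary name of a vertex is searched
for in three adjacency lists. This test for a claw is iterated to get a claw of
cliques, and two such claws are combined into an ``almost-$4k$-clique''. A calculus of
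programs is developed to compose these steps, and the resulting grammar has 19
terminals and several hundred trees. We instead record, for every vertex, whether it
lies in the clique, in its common neighborhood, or in neither. Four $k$-cliques then
form a $4k$-clique exactly if their records satisfy one fixed condition at every
position, which a single kind of auxiliary tree can check. Such coordinatewise tests
are familiar from reductions from Orthogonal Vectors; see~\cite{CKPP24} for one to
multiple context-free grammars.

The second change exploits that this test is symmetric. All cliques play the same
role, so the six differently formatted lists of~\cite{BW17}, with their twelve
position markers, collapse into one list (Section~\ref{sec:string}). The grammar only
has to pick six of its entries (Section~\ref{sec:grammar}).

\section{Preliminaries on tree-adjoining grammars}\label{sec:prelim}

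We use the same model as~\cite{BW17}. An \emph{initial tree} is an ordered rooted tree
with terminals at its leaves and non-terminals at all other nodes. An \emph{auxiliary
tree} is defined likewise, except that one leaf, the \emph{foot}, carries the
non-terminal of the root. Nodes other than the root and the leaves may be
\emph{marked}. An auxiliary tree can be \emph{adjoined} at a marked node $v$ that has
the label of its root: we unmark $v$, detach the subtree rooted at $v$, put the
auxiliary tree in its place, and substitute the detached subtree for the foot. A
\emph{tree-adjoining grammar} consists of finitely many initial and auxiliary trees.
It \emph{generates} a string if some sequence of adjunctions turns one of its initial
trees into a tree without marks whose leaves spell that string.

It is convenient to write trees on one line, in the notation of monadic context-free
tree grammars (cf.~\cite{KR10}). We list the leaves from left to right, write $t$ for
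the foot, and enclose the leaves below each marked node labeled $A$ in
$A\mk{\cdots}$. An auxiliary tree with root label $A$ and expression $\alpha$ is
written as the \emph{rule} $A\mk{t}\to\alpha$. Conversely, a rule specifies the tree
that has one marked node for each pair of brackets and no other inner nodes below the
root; see Figure~\ref{fg:rules}.

In this notation, adjunction replaces a subexpression $A\mk{\beta}$ by $\alpha$, with
$\beta$ substituted for~$t$. Since $\beta$ is never inspected, copied, or deleted,
adjunctions at different nodes commute. Hence we may expand the marked nodes in any
order we like.

\begin{figure}[ht]
\centering
\begin{tabular}{c@{\qquad\qquad}c}
\begin{tikzpicture}
\Tree [.$A$ $a$ [.\node[draw]{$A$}; $b$ $A$ $c$ ] $d$ ]
\end{tikzpicture}
&
\begin{tikzpicture}
\Tree [.$A$ $a$ [.\node[draw]{$B$}; $b$ ] $A$ ]
\end{tikzpicture}
\\[.5em]
$A\mk{t}\to a\,A\mk{b\,t\,c}\,d$ & $A\mk{t}\to a\,B\mk{b}\,t$
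\end{tabular}
\caption{Two auxiliary trees and their rules. Marked nodes are boxed.}
\label{fg:rules}
\end{figure}

\section{Encoding cliques in a string}\label{sec:string}

Let $G$ be a simple graph on the vertices $1,\dots,n$. Our terminals are
$\Sigma=\{0,1,2,\$,\#\}$, and we call $0,1,2$ \emph{digits}. The reverse of a string
$x$ is denoted by $x^R$. For a $k$-clique $C$ and a vertex $v$, let
\[
d_C(v):=\begin{cases}
2 & \text{if } v\in C,\\
0 & \text{if $v$ is adjacent to every vertex of $C$,}\\
1 & \text{otherwise.}
\end{cases}
\]
The first two cases exclude each other because $G$ has no loops. The \emph{code} of
$C$ is
\[
w(C):=d_C(1)\cdots d_C(n)\;d_C(n)\cdots d_C(1).
\]
The second half only serves to make $w(C)$ a palindrome, so that it does not matter in
which direction it is read.

Two strings of digits are \emph{compatible} if they have equal length and, at every
position, their digits sum to at most $2$. A tuple of such strings is compatible if
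every two of its entries are.

\begin{lemma}\label{lm:code}
Let $C$ and $D$ be $k$-cliques. Then $w(C)$ and $w(D)$ are compatible if and only if
$C\cup D$ is a $2k$-clique.
\end{lemma}
\begin{proof}
Two digits sum to more than $2$ exactly if one is $2$ and the other is non-zero. So
compatibility says that $d_D(v)=0$ for all $v\in C$ and $d_C(v)=0$ for all $v\in D$,
that is, every vertex of $C$ is adjacent to every vertex of $D$. As $G$ has no loops,
this also forces $C\cap D=\emptyset$.
\end{proof}

The \emph{block} of $C$ is the string $w(C)\dl w(C)$. If $B_1,\dots,B_m$ are the
blocks of all $k$-cliques of $G$, in any order, then we encode $G$ as
\[
s(G):=\#\#\;B_1\;\#\#\;B_2\;\#\#\;\cdots\;\#\#\;B_m\;\#\#.
\]
This string has length $(4n+3)m+2\le 9n^{k+1}$. For fixed $k$ it can be written down
in time $O(n^{k+1})$, by going through all $k$-sets of vertices and spending time
$O(n)$ on each.

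\section{Detecting cliques with trees}\label{sec:grammar}

Abbreviate $\gamma:=\#\,J\mk{\#}$. The grammar $\Gamma$ has the single initial tree
$\gamma\,X\mk{\gamma}\,\gamma$, whose root gets a fresh label $S$, and the auxiliary
trees
\begin{align*}
X\mk{t}&\to a\,X\mk{b\,t\,c}\,d, &
X\mk{t}&\to \$\,Y\mk{\$\,Y\mk{\$\,t\,\$}\,\$}\,\$,\\
Y\mk{t}&\to a\,Y\mk{b\,t\,c}\,d, &
Y\mk{t}&\to \gamma\,t\,\gamma,\\
J\mk{t}&\to \sigma\,J\mk{t}, &
J\mk{t}&\to t.
\end{align*}
Here $\sigma$ ranges over $\Sigma$, and $(a,b,c,d)$ ranges over the compatible
quadruples of single digits: the $16$ in $\{0,1\}^4$ and the $4$ rearrangements of
$(2,0,0,0)$. Thus $\Gamma$ has $49$ trees, and it depends on neither $G$ nor $k$.

Each non-terminal has \emph{loop} rules (on the left) and one \emph{exit} rule (on the
right). The loops of $X$ and $Y$ test compatibility, while $J$ skips irrelevant parts
of the string. Let us call a string in $\#\,\Sigma^*\,\#$ a \emph{gap}.

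\begin{lemma}\label{lm:language}
The grammar $\Gamma$ generates exactly the strings
\begin{equation}\label{eq:form}
g_0\;\underbrace{x_1\dl y_1}_{1}\;
g_1\;\underbrace{y_2^R\dl z_2}_{2}\;
g_2\;\underbrace{z_3^R\dl x_3^R}_{3}\;
g_3\;\underbrace{x_4\dl z_4}_{4}\;
g_4\;\underbrace{z_5^R\dl y_5}_{5}\;
g_5\;\underbrace{y_6^R\dl x_6^R}_{6}\;g_6
\end{equation}
in which $g_0,\dots,g_6$ are gaps and $(x_1,x_3,x_4,x_6)$, $(y_1,y_2,y_5,y_6)$, and
$(z_2,z_3,z_4,z_5)$ are compatible quadruples of digit strings.
\end{lemma}
\begin{proof}
The only way to remove a mark for good is to apply some number of loop rules and then
the exit rule. For $J$, this shows that $\gamma$ expands to exactly the gaps. For
$A\in\{X,Y\}$, applying $\ell\ge0$ loop rules turns $A\mk{\beta}$ into
\[
a_1\cdots a_\ell\;A\mk{b_\ell\cdots b_1\;\beta\;c_1\cdots c_\ell}\;d_\ell\cdots d_1,
\]
where the $(a_i,b_i,c_i,d_i)$ are arbitrary compatible quadruples of digits. So the
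possible results are exactly the expressions $p\,A\mk{q^R\,\beta\,r}\,u^R$ with
$(p,q,r,u)$ compatible.

Now expand first $X$, then the outer $Y$, and then the inner $Y$. Up to the order of
adjunctions, every complete derivation begins with
\begin{align*}
\gamma\,X\mk{\gamma}\,\gamma
&\Rightarrow^* \gamma\,x_1\,X\mk{x_3^R\,\gamma\,x_4}\,x_6^R\,\gamma\\
&\Rightarrow^{\phantom{*}} \gamma\,x_1\dl
   Y\mk{\$\,Y\mk{\$\,x_3^R\,\gamma\,x_4\,\$}\,\$}\dl x_6^R\,\gamma\\
&\Rightarrow^* \gamma\,x_1\dl y_1\,\gamma\,y_2^R\dl
   Y\mk{\$\,x_3^R\,\gamma\,x_4\,\$}\dl y_5\,\gamma\,y_6^R\dl x_6^R\,\gamma\\
&\Rightarrow^* \gamma\,x_1\dl y_1\,\gamma\,y_2^R\dl z_2\,\gamma\,z_3^R\dl
   x_3^R\,\gamma\,x_4\dl z_4\,\gamma\,z_5^R\dl y_5\,\gamma\,y_6^R\dl x_6^R\,\gamma
\end{align*}
for three compatible quadruples, and any three can be chosen. Expanding the seven
copies of $\gamma$ gives~\eqref{eq:form}.
\end{proof}

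\begin{lemma}\label{lm:clique}
The string $s(G)$ is generated by $\Gamma$ exactly if $G$ has a $6k$-clique.
\end{lemma}
\begin{proof}
Suppose that $s(G)$ has the form~\eqref{eq:form}. The $i$-th underbraced piece is
non-empty, contains no $\#$, and has a $\#$ on both sides. It is therefore the whole
block of some $k$-clique $C_i$. A block contains only one $\$$ and codes are
palindromes, so both digit strings with index $i$ equal $w(C_i)$. The index sets
$\{1,3,4,6\}$, $\{1,2,5,6\}$, and $\{2,3,4,5\}$ of the three quadruples omit the
disjoint pairs $\{2,5\}$, $\{3,4\}$, and $\{1,6\}$, respectively. Two indices meet at
most two of these pairs, so they occur in a common quadruple. By
Lemma~\ref{lm:code}, $C_i\cup C_j$ is a $2k$-clique for all $i\ne j$. Hence
$C_1\cup\dots\cup C_6$ is a $6k$-clique.

Conversely, split a $6k$-clique into six $k$-cliques, and name them $C_1,\dots,C_6$ in
the order in which their blocks appear in $s(G)$. The seven parts of $s(G)$ before,
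between, and after these blocks begin and end with $\#\#$, so they are gaps. Setting
both digit strings with index $i$ to the palindrome $w(C_i)$ thus writes $s(G)$ in the
form~\eqref{eq:form}. The three quadruples are compatible by Lemma~\ref{lm:code}, so
$\Gamma$ generates $s(G)$ by Lemma~\ref{lm:language}.
\end{proof}

To decide whether $G$ has a $6k$-clique, we write down $s(G)$ and run the recognizer
on it once. This is correct by Lemma~\ref{lm:clique}, the reduction is combinatorial,
and the total time is $O(n^{k+1})+T(9n^{k+1})=O(T(9n^{k+1}))$. This proves
Theorem~\ref{thm:main}.

\end{document}
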